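\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\s}{\mathbf s}
\newcommand{\g}{\mathfrak g}
\newcommand{\cc}{\mathfrak c}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathscr K}
\newcommand{\Ngeo}{\mathcal N^{\rm geo}}
\newcommand{\WF}{{\rm WF}^{\rm geo}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\angb}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
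\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Theta representations of wild covers]{On the wavefront sets of theta representations of wild covering groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the geometric wavefront set of every theta representation of a Brylinski--Deligne cover of a split reductive $p$-adic group. No condition is imposed on $p$, which may divide the degree of the cover. The answer is the single orbit predicted by Gao and Tsai. We obtain it from a formula for the germ of the character at the identity, which also gives all the geometric orbits occurring in the local character expansion. In the same generality we prove the geometric form of the conjecture of Gao and Tsai on constituents of regular principal series.
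\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\Q_p$ containing the group $\mu_n$ of all $n$-th roots of unity, and let $G$ be a split connected reductive group over $F$ with Lie algebra $\g$. An extension of $G$ by $K_2$ in the sense of \cite{BD} gives a central extension
$$\mu_n\hookrightarrow \ol G\twoheadrightarrow G .$$
It is called tame if $p\nmid n$, and wild otherwise. By Howe, Harish-Chandra and W.-W. Li \cite{Li2}, the character of a genuine representation $\pi$ of finite length has an expansion
\begin{equation}\label{E:lce}
\chi_\pi(\exp\xi)=\sum_{\OO}c_\OO(\pi)\,\hat\mu_\OO(\xi)
\end{equation}
for $\xi\in\g$ near $0$. Here $\OO$ runs over the nilpotent $G$-orbits, with measures as in \cite{MW1}. Put
$$\Ngeo(\pi)=\{\OO\otimes\ol F:\ c_\OO(\pi)\neq0\}.$$
The geometric wavefront set $\WF(\pi)$ consists of the maximal elements of $\Ngeo(\pi)$ for the Zariski closure order.

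The theta representations $\Theta$ of $\ol G$ take the place of the one-dimensional representations of $G$. For tame persistent covers, Gao and Tsai \cite{GT} conjectured that the wavefront orbit of $\Theta$ corresponds, under the Springer correspondence, to the Macdonald representation of the integral Weyl group of its exceptional character. They proved this for generic unramified $\Theta$, and checked it against earlier work on covers of classical groups such as \cite{BFG, Cai, Les}. In their last section they suggested that the formula should remain true for wild covers. They also conjectured a formula for the leading coefficient, and an extension of the wavefront formula to all constituents $\pi_S$ of a regular unramified principal series.

Karasiewicz, Okada and Wang \cite{KOW} proved the formula for $\WF(\Theta)$ for tame covers, when $p$ is large in terms of the root datum and the ramification of $F$. Under the same hypothesis, Gao and Wang \cite{GW} computed $\WF(\pi_S)$ subject to conditions on $S$, and computed leading coefficients for certain orbits which are regular in a Levi subgroup; for ${\rm GL}_r$ see \cite{GLT}. The method of \cite{KOW, GW} is to pass to the finite reductive quotients of parahoric subgroups. A wild cover need not split over a pro-$p$ Iwahori subgroup, so this method does not apply to it.

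\subsection{Main results}
The following hold for all $F$, $G$, $n$ and all Brylinski--Deligne covers.
\begin{enumerate}
\item[(i)] For every theta representation $\Theta$, with exceptional character $\nu$,
$$\WF(\Theta)=\{\OO_{\rm Spr}(j_{W_\nu}^W\varepsilon)\}.$$
In fact we determine the whole set $\Ngeo(\Theta)$, and it does not depend on $F$. See Theorem \ref{T:main}.
\item[(ii)] The germ \eqref{E:lce} of $\Theta$ is a combination of endoscopic transfers of constant functions, see Theorem \ref{T:germ}. Wildness enters through explicit positive weights. For covers of ${\rm GL}_r$ and odd-fold covers of ${\rm Sp}_{2r}$ and ${\rm SO}_r$, this gives every coefficient $c_\OO(\Theta)$, see \S\ref{SS:coef}.
\item[(iii)] For every $S$, the set $\WF(\pi_S)$ consists of the orbit predicted in \cite{GT}. The principal series may be ramified. See Theorem \ref{T:reg}.
\end{enumerate}
In \cite{GT}, maximality refers to the $p$-adic closure order on rational orbits. Example \ref{Eg:Sp8} shows that (i) is false with this reading, already in the tame case. Example \ref{Eg:Sp4} shows that the leading coefficient depends on the rational orbit.

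The proof is global. In \S\ref{S:local}--\ref{S:char} we compare $\ol G$ with a linear group, and in \S\ref{S:supp} we identify the orbits by comparison with a complex place. Several ideas are borrowed. The shape of the comparison comes from work of Flicker, Kazhdan and Patterson on ${\rm GL}_r$ \cite{Fli, KP, FK}. Our transfer factor is normalized on the model of \cite{Ko2}, and the fundamental lemma is reduced to Lie algebras as W.-W. Li did for the metaplectic group \cite{Li1}. We use the elementary functions of Labesse \cite{Lab}, and the Poisson formula in the manner of Waldspurger \cite{Wa1}. Proposition \ref{P:supp} is a case of a conjecture of Assem \cite{Ass}; for unramified classical groups and large $p$ see \cite{Wa2}. Finally, we use \cite{KOW} for one inequality between geometric orbits, which does not involve $F$.

We fix an embedding $\mu_n\subset\C^\times$. Representations are genuine and test functions are anti-genuine. An algebraic group and its group of $F$-points are often denoted by the same letter. We write $\Gamma$ for the absolute Galois group of the field in question, $\hat R$ for the complex dual of a group $R$, $D_G$ for the Weyl discriminant and $r_M$ for the normalized Jacquet functor. Regular elements are understood to be semisimple when we speak of orbital integrals or characters. For $\xi$ near the nilpotent cone, $\exp\xi$ is lifted to $\ol G$ as the $n$-th power of any lift of $\exp(\xi/n)$.

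\section{Orbits and germs for $\Theta(\tau)$}\label{S:state}

Let $B=TU$ be a Borel subgroup of $G$, with root datum $(X,\Phi,\Delta;Y,\Phi^\vee,\Delta^\vee)$ and Weyl group $W$. Let $Y^{sc}$ be the coroot lattice and $Y^{ad}=\bigoplus_{\alpha\in\Delta}\Z\omega_\alpha^\vee$ the coweight lattice. Let $E$ be the extension by $K_2$ defining $\ol G$, with quadratic form $Q$ and bilinear form $B_Q$, so that $B_Q(\alpha^\vee,y)=Q(\alpha^\vee)\angb\alpha y$. Put
$$n_\alpha=\frac n{\gcd(n,Q(\alpha^\vee))},\quad Y_{Q,n}=\{y:B_Q(y,Y)\subset n\Z\},\quad Y^{sc}_{Q,n}=\bigoplus_{\alpha\in\Delta}\Z n_\alpha\alpha^\vee .$$
The cover is saturated if $Y^{sc}\cap Y_{Q,n}=Y^{sc}_{Q,n}$.

Unipotent subgroups lift canonically to $E$. From the lifted root subgroups $\bar e_\alpha$ one forms $\bar w_\alpha(a)=\bar e_\alpha(a)\bar e_{-\alpha}(-a^{-1})\bar e_\alpha(a)$, $\bar w_\alpha=\bar w_\alpha(1)$ and $\bar h_\alpha(a)=\bar w_\alpha(a)\bar w_\alpha^{-1}$. For a lift $\tilde t$ of $t\in T$ one has
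\begin{equation}\label{E:rel}
\begin{gathered}
{}[y(a),y'(a')]=\{a,a'\}^{B_Q(y,y')},\qquad \bar w_\alpha\tilde t\bar w_\alpha^{-1}=\tilde t\,\bar h_\alpha(\alpha(t)^{-1}),\\
\bar h_\alpha(a)\bar h_\alpha(a')=\{a,a'\}^{Q(\alpha^\vee)}\bar h_\alpha(aa').
\end{gathered}
\end{equation}

\subsection{Theta representations}
For an irreducible representation $\tau$ of $\ol T$, let $I(\tau)$ be the normalized principal series. Call $\tau$ regular if its $W$-conjugates are pairwise non-isomorphic. In that case the Jacquet modules of the irreducible constituents of $I(\tau)$ partition the set $W\tau$ into nonempty parts.

\begin{dfn}
We call $\tau$ exceptional if $\tau(\bar h_\alpha(a^{n_\alpha}))=|a|$ for all $\alpha\in\Delta$ and $a\in F^\times$. The theta representation $\Theta(\tau)$ is then the Langlands quotient of $I(\tau)$.
\end{dfn}

This includes the representations $\Theta(\pi^\dag,\nu)$ of \cite{GT}. We fix $\nu\in X\otimes\R$ with $\nu(n_\alpha\alpha^\vee)=1$ for all $\alpha\in\Delta$.

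\subsection{The set $\Ngeo(\Theta(\tau))$}
Consider the finite group
$$\KK=\Hom(Y^{sc}/Y^{sc}_{Q,n},\,\mu_n).$$
For $\kappa\in\KK$ let $\Phi_\kappa=\{\alpha\in\Phi:\kappa(\alpha^\vee)=1\}$. Let $W_\kappa$ be its Weyl group, with sign character $\varepsilon$. The truncated induction $j_{W_\kappa}^W\varepsilon$ is the Springer representation of a geometric orbit with the trivial local system \cite{Lus}. This orbit
$$\OO_\kappa:=\OO_{\rm Spr}(j_{W_\kappa}^W\varepsilon)$$
has dimension $|\Phi|-|\Phi_\kappa|$. For $\kappa=e^{2\pi i\nu}\in\KK$ we write $\Phi_\nu$, $W_\nu$ and $\OO_\nu$. The relation with the saturation $\tilde\nu$ used in \cite{GT} is explained in \S\ref{SS:sat}.

\begin{thm}\label{T:main}
Every theta representation satisfies
$$\Ngeo(\Theta(\tau))=\{\OO_\kappa:\kappa\in\KK\}\qquad\text{and}\qquad\WF(\Theta(\tau))=\{\OO_\nu\}.$$
\end{thm}

\subsection{The germ at the identity}
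Let $\xi\in\g$ be regular, with centralizer $T_\xi$ in $G_{sc}$. Conjugating over $\ol F$, we identify the cocharacter lattice of $T_\xi$ with $Y^{sc}$; then $\Gamma$ acts on it through $W$. Let $\inv(\xi)\in H^1(F,T_\xi)$ be the position of $\xi$ relative to the point of a fixed Kostant section in its stable class. A $\Gamma$-fixed element $\kappa'\in\KK$ has a Tate--Nakayama pairing with $\inv(\xi)$. It also defines a homomorphism
$$\varrho_{\kappa'}:\Gamma\longrightarrow\Hom(Y^{ad}/Y^{sc},\mu_n),\qquad\varrho_{\kappa'}(\sigma)(y)=\kappa'(\sigma^{-1}y-y).$$
For $\kappa\in\KK$ and a homomorphism $\varrho$ between these two groups, put
\begin{equation}\label{E:F}
\FF_{\kappa,\varrho}(\xi)=\sum_{\substack{\kappa'\in(W\kappa)^\Gamma\\ \varrho_{\kappa'}=\varrho}}\angb{\inv(\xi)}{\kappa'}\prod_{\alpha\in\Phi-\Phi_{\kappa'}}|\alpha(\xi)|^{-1/2}.
\end{equation}
By local duality, $\varrho$ is a character of the quotient $H^1(F,Z(G_{sc}))$ of $G_{ad}(F)$, and $\FF_{\kappa,\varrho}$ transforms under $G_{ad}(F)$ by this character or its inverse, according to sign conventions. Finally, viewing $\mu_n$ inside $F$, put
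$$\wt(\kappa)=\prod_{\alpha\in\Phi_\kappa^+}|n_\alpha|_F^{-1}\prod_{\alpha\in\Phi^+-\Phi_\kappa}|1-\kappa(\alpha^\vee)|_F .$$
This positive number equals $1$ in the tame case.

\begin{thm}\label{T:germ}
There are constants $e_\tau(\varrho)$, with $e_\tau(1)=1$, such that for regular $\xi$ near $0$,
$$\chi_{\Theta(\tau)}(\exp\xi)=\frac{\dim\tau}{|\KK|}\sum_\varrho e_\tau(\varrho)\sum_{\kappa\in\KK/W}\wt(\kappa)\,\FF_{\kappa,\varrho}(\xi).$$
If $\ol G$ is saturated, then $e_\tau(\varrho)=0$ for $\varrho\neq1$. In all cases $r_T\Theta(\tau)=w_0\tau$, where $w_0\in W$ is the longest element.
\end{thm}

\subsection{Regular principal series}
Now let $\tau$ be regular, and suppose that
$$\Phi(\tau):=\{\alpha\in\Phi:\ \tau(\bar h_\alpha(a^{n_\alpha}))=|a|\text{ for all }a\in F^\times\}$$
is contained in $\Delta$. For $S\subset\Phi(\tau)$, let $M_S$ be the standard Levi subgroup, with roots $\Phi_S$ and Weyl group $W_S$. Then $\tau$ is exceptional for $\ol M_S$. Let $I_S$ be the representation of $\ol G$ induced from the resulting theta representation, and put
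\begin{equation}\label{E:piS}
\pi_S=\sum_{S\subset S'\subset\Phi(\tau)}(-1)^{|S'-S|}\,I_{S'} .
\end{equation}
By the geometric lemma, $r_TI_S$ is the sum of the $w\tau$ with $wS\subset\Phi^-$. Thus $r_T\pi_S$ is the sum of the $w\tau$ with $\Phi(\tau)\cap w^{-1}\Phi^-=S$. By regularity, $\pi_S$ is a true representation. This Jacquet module characterizes the constituent $\pi_S$ in the classification of Rodier and Gao \cite{Rod, Gao}, which is the one considered in \cite{GT}. We shall not need its irreducibility.

\begin{thm}\label{T:reg}
For every $S\subset\Phi(\tau)$ one has
$$\WF(\pi_S)=\{\OO_{\rm Spr}(j_{W_\nu^S}^W\varepsilon)\},$$
where $W_\nu^S$ is the Weyl group of $\Phi_\nu\cap\Phi_S$.
\end{thm}

\section{Comparison with a linear group}\label{S:local}

\subsection{The groups $G$ and $H$}
Until \S\ref{SS:germ} we work with a particular $G$. Let $G_{sc}$ be almost simple and simply connected of rank $r\geqslant2$, with an extension $E_{sc}$ by $K_2$. This is determined by $Q$, is defined over $\Q$, and carries an action of $G_{ad}$ \cite[\S4]{BD}. Put
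$$G=G_{sc}\rtimes T_{ad},\qquad E=E_{sc}\rtimes T_{ad}.$$
Then $Y=Y^{sc}\oplus Y^{ad}$ and $Q$ vanishes on $Y^{ad}$, whence
$$Y_{Q,n}=Y^{sc}_{Q,n}\oplus\bigoplus_{\alpha\in\Delta}\Z n_\alpha\omega_\alpha^\vee .$$
Let $H\supset T_H$ be the split group with cocharacter lattice $Y_{Q,n}$, roots $\alpha_H=\alpha/n_\alpha$ and coroots $n_\alpha\alpha^\vee$. It is a semidirect product of the same kind, so the case $n=1$ of what follows applies to $H$. Standard Levi subgroups $M\subset G$ correspond to standard Levi subgroups $M_H\subset H$. All of these have connected center and simply connected derived group. We write $\cc_M=T/W_M$ for the adjoint quotient and $\det$ for the map $M\to M/M_{der}$.

For a field $k\supset\mu_n$ of characteristic $0$, put $\ol G(k)=E(k)/nK_2(k)$. For $p$-adic $k$ this is the $n$-fold cover, and for $k=\C$ it is $G(\C)$. Let $\iota:T_H\to T$ be the natural isogeny, $A$ its kernel and $\mathsf a=|A|$. By \eqref{E:rel}, the formula
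$$\s\Big(\prod_{\alpha\in\Delta}(n_\alpha\alpha^\vee)(a_\alpha)\cdot t\Big)=\prod_{\alpha\in\Delta}\bar h_\alpha(a_\alpha^{n_\alpha})\cdot\iota(t),\qquad t\in T_{H,ad}(k),$$
defines a $W$-equivariant homomorphism $\s$ from $T_H(k)$ to the center of $\ol T(k)$. It lifts $\iota$ and is trivial on $A$. Over $F$, the center of $\ol T$ is $\mu_n\s(T_H)$. Since $[F^\times:F^{\times m}]=m^2|m|_F^{-1}$ for $m\mid n$, every irreducible representation $\tau$ of $\ol T$ has
\begin{equation}\label{E:dim}
\dim\tau=\mathsf a\,|\mathsf a|_F^{-1/2}.
\end{equation}

For a torus $R$ put $R^\vee=X^*(R)\otimes\Gm$. The forms $B_Q$ and $B_Q/n$ give maps $\beta:T\to T^\vee$ and $\beta_H:T_H\to T^\vee$ with $\beta\circ\iota=\beta_H^n$. The map $\beta_H$ sends $A$ into $X\otimes\mu_n\subset\hat T$, and we get an exact sequence
\begin{equation}\label{E:A}
1\longrightarrow A\longrightarrow\hat T\longrightarrow\hat T_H\longrightarrow1 .
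\end{equation}
These maps are $W$-equivariant. Hence $T'_H$, $\iota$, $A$, $\beta$ and $\beta_H$ are defined for every maximal torus $T'$ of $G$. If $\gamma\in T'(k)$ is regular, the points of $\cc_H(k)$ above its class correspond to the elements $\eta\in T'_H(k)$ with $\iota\eta=\gamma$.

\subsection{Stable conjugation in the cover}
By \cite[Theorem 3.16]{BD}, the extensions of $R^\vee$ by $K_2$ with zero quadratic form are equivalent to $R$-torsors; an extension corresponds to the torsor of its splittings. Let $E_\PP$ be the extension attached to a torsor $\PP$. It is commutative.

\begin{lm}\label{L:TN}
Let $k$ be $p$-adic, let $\zeta\in R^\vee[n](k)\subset\hat R^\Gamma$, and let $\tilde\zeta\in E_\PP(k)$ be a lift. Then the class of $\tilde\zeta^n$ in $K_2(k)/n=\mu_n$ is $\angb\PP\zeta^{-1}$, for one of the two sign conventions for the Tate--Nakayama pairing. We fix this convention.
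\end{lm}

\begin{proof}
Both pairings are bimultiplicative and functorial in $R$. In particular they vanish for $\zeta\in X^*(R)^\Gamma\otimes\mu_n$. So they depend only on the image of $\zeta$ in $H^1(k,X^*(R))[n]$, and every element of this group is such an image.

For an \'etale algebra $k'$ put $R_{k'}=\Res_{k'/k}\Gm/\Gm$. Then $H^1(k,R_{k'})$ is the kernel of ${\rm Br}(k)\to{\rm Br}(k')$. Let $k'$ be a Galois splitting field of $R$ whose degree is divisible by $n$. By Tate--Nakayama, the class of $\PP$ comes from a map $R_{k'}\to R$, so we may take $R=R_{k'}$. Let $k''$ be the unramified extension of the same degree. The projections from $R_{k'\times k''}$ to $R_{k'}$ and $R_{k''}$ induce isomorphisms on $H^1(k,-)$, hence also on the dual groups $H^1(k,X^*(-))$. So we may take $R=R_{k''}$.

As $k''/k$ is cyclic, we can identify $R$ with the kernel of the norm, and $\PP$ with the fiber of the norm over some $x\in k^\times$. Then $R^\vee=\Res_{k''/k}\Gm/\Gm$, and $\zeta$ is the class of some $u\in k''^\times$ with $u^n\in k^\times$. The inclusion $\PP\subset\Res_{k''/k}\Gm$ splits the pull-back of $E_\PP$ to $\Res_{k''/k}\Gm$, and on $\Gm$ this splitting is $\{x,\cdot\}^{\pm1}$. Thus $\tilde\zeta^n$ is the Hilbert symbol $(x,u^n)_n^{\pm1}=({\rm rec}(x)u/u)^{\pm1}$, with a universal sign. This is the Tate--Nakayama pairing.
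\end{proof}

Let $\gamma_0,\gamma\in M(k)$ be regular in $M$ and stably conjugate, with centralizers $T_0$ and $T_\gamma$. The $T_0$-torsor $\PP=\{g\in M:g\gamma_0g^{-1}=\gamma\}$ identifies $T_0$ with $T_\gamma$. Conjugation by a point of $\PP$ identifies $E|_{T_0}$ with $E|_{T_\gamma}$. Changing the point by $t\in T_0$ changes this identification by the commutator with $t$. By \eqref{E:rel}, the Baer difference of the two extensions is therefore $\beta^*E_\PP$.

For $\eta\in T_{0,H}(k)$, the $n$-th power of a lift of $\beta_H(\eta)$ is a point of $E_\PP$ over $\beta(\iota\eta)$, well defined modulo $nK_2(k)$. It gives a bijection $\theta_\eta$ from the fiber of $\ol G(k)$ over $\iota\eta\in T_0$ to the fiber over the corresponding point of $T_\gamma$. The maps $\theta_\eta$ are multiplicative in $\eta$, and compatible with field extensions and with $M(k)$-conjugation. If $g\in\PP(k)$, they are given by conjugation by $g$. By multiplicativity, $\theta_{\eta^n}$ takes the $n$-th power of a lift of $\iota\eta$ to the $n$-th power of a lift. In particular it respects the lifts of exponentials.

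Put $Q_\alpha=n_\alpha Q(\alpha^\vee)/n$. This integer is prime to $n_\alpha$, and $B_Q(\alpha^\vee,\cdot)/n=Q_\alpha\alpha_H$.

\begin{lm}\label{L:desc}
Let $k$ be $p$-adic and $z=\iota\eta$. Suppose that $\gamma$ is conjugate to $\gamma_0$ under $M_z(\ol k)$, where $M_z$ is the centralizer of $z$. Let $L$ be the simply connected cover of the derived group of $M_z$, let $T_L\subset L$ be the preimage of $T_0$, and let $\PP_L\subset L$ be the $T_L$-torsor of elements conjugating $\gamma_0$ to $\gamma$. Then
$$\theta_\eta(\tilde z)=\angb{\PP_L}{\kappa_\eta}^{-1}\tilde z,\qquad\text{where }\kappa_\eta(\alpha^\vee)=\alpha_H(\eta)^{Q_\alpha}.$$
For each root $\alpha$ of $L$, the roots of unity $\kappa_\eta(\alpha^\vee)$ and $\alpha_H(\eta)$ have the same order.
\end{lm}

\begin{proof}
The last claim holds because $\alpha_H(\eta)^{n_\alpha}=\alpha(z)=1$. As $\PP$ is induced from $\PP_L$, the extension $E_\PP$ is the pull-back of $E_{\PP_L}$ along $T_0^\vee\to T_L^\vee$. This map sends $\beta_H(\eta)$ to $\kappa_\eta$ and $\beta(z)$ to $1$. So the fiber of $\beta^*E_\PP$ at $z$ is $K_2(k)$, and $\theta_\eta$ is given by $\tilde\kappa_\eta^n$. By Lemma \ref{L:TN}, it remains to see that $1\in K_2(k)$ gives the identity map of the fiber of $E$ over $z$. Over the function field $k(\PP_L)$ it gives conjugation by the generic point of $\PP_L$. This is trivial, since $\Hom(L,K_2)=0$ \cite[Theorem 4.7]{BD}. Finally, $K_2(k)\to K_2(k(\PP_L))$ is injective because $k$ is algebraically closed in $k(\PP_L)$ \cite{Sus}.
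\end{proof}

\subsection{The transfer factor}
Order $\Delta$. Let $M=M_S$, $U_M=U\cap M$, and let $\bar w_S=\prod_{\alpha\in S}\bar w_\alpha$, a lift of a Coxeter element $w_S$. For $t\in T_H(k)$ put
$$\Sigma_M(t)=\s(t)\,U_M(k)\,\bar w_S\,U_M(k)\subset\ol M(k).$$
By \cite{Ste, HL}, the $U_M(k)$-conjugacy classes in $\Sigma_M(t)$ are represented by the elements $\s(t)\prod_{\alpha\in S}\bar e_\alpha(x_\alpha)\bar w_\alpha$. These form an affine space of regular, not necessarily semisimple, elements. It maps isomorphically onto the part of $\cc_M$ with determinant $\det\iota t$.

Conjugation by $\s(t_1)$ takes $\Sigma_M(t)$ to $\Sigma_M(t\,t_1/w_S(t_1))$. As $M_H$ has connected center, $(1-w_S)Y_{Q,n}$ is its coroot lattice. Also $\s(A)=1$. It follows that $\Sigma_M(t)$ depends, up to conjugacy, only on $\det\iota t$.

\begin{dfn}
Let $\gamma=\iota\eta\in M(k)$ be regular in $M$, and choose $t\in T_H(k)$ with $\det t=\det\eta$. A base point for $\gamma$ is an element $\tilde\gamma_0\in\Sigma_M(t)$ whose image $\gamma_0$ is stably conjugate to $\gamma$. For a lift $\tilde\gamma$ of $\gamma$ put
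$$\Lambda_M(\eta,\tilde\gamma)=\tilde\gamma\cdot\theta_\eta(\tilde\gamma_0)^{-1}\in K_2(k)/n .$$
\end{dfn}

\begin{lm}\label{L:Lambda}
Over a $p$-adic field, $\Lambda_M$ has the following properties.
\begin{enumerate}
\item[(i)] It is genuine, conjugation invariant and locally constant, and it equals $1$ at base points.
\item[(ii)] $\Lambda_M(\zeta\eta,\tilde\gamma)=\angb\PP\zeta\,\Lambda_M(\eta,\tilde\gamma)$ for $\zeta\in A^\Gamma$.
\item[(iii)] $\Lambda_M(z\eta,\s(z)\tilde\gamma)=\Lambda_M(\eta,\tilde\gamma)$ for $z\in Z(M_H)$.
\item[(iv)] $\Lambda_G=\Lambda_M$ on $G$-regular elements of $\ol M$, and $\Lambda_T(\eta,\s(\eta))=1$.
\end{enumerate}
Over a number field $k$ one has $\prod_v\Lambda_G(\eta,\tilde\gamma)_v=1$ for rational $\eta$ and $\tilde\gamma\in E(k)$.
\end{lm}

\begin{proof}
In (i) only local constancy needs proof. Replace $\eta$ by $\eta\exp\xi$ with $\xi$ small. The cross-section is transversal to the conjugacy classes, so $\tilde\gamma_0\exp\xi$ is conjugate to a new base point by an element close to $1$. Now use that $\theta$ respects exponentials.

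Both (ii) and (iii) follow from Lemma \ref{L:desc} with $L=M_{der}$. For (iii), note that $\kappa_z=1$ and $\Sigma_M(zt)=\s(z)\Sigma_M(t)$.

For (iv), take a base point $\tilde\gamma_0=\s(t)\prod_{\alpha\in S}\bar e_\alpha(x_\alpha)\bar w_\alpha$ for $M$. For each $\alpha\in\Delta-S$, insert at the proper position the factor
\begin{equation}\label{E:miura}
\bar e_\alpha(-1)\,\bar w_\alpha\,\bar e_\alpha(-1)=\bar e_{-\alpha}(-1).
\end{equation}
The result lies in $\Sigma_G(t)$. It also lies in $\tilde\gamma_0N^-$, where $N^-$ is the unipotent radical of the opposite parabolic subgroup. So it is $N^-$-conjugate to $\tilde\gamma_0$ when $\gamma_0$ is $G$-regular. The assertion on $\Lambda_T$ is clear, and the product formula is Hilbert reciprocity.
\end{proof}

Over a local field, give every maximal torus the measure defined by the standard invariant form of the split torus. Let $O(\tilde\gamma,f)$ be the orbital integral multiplied by $|D_G(\gamma)|^{1/2}$. For $G$-regular $b\in\cc_H$ put
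$$f^\natural(b)=\sum_\gamma\Lambda_G(\eta,\tilde\gamma)\,O(\tilde\gamma,f).$$
Here $\gamma$ runs over the conjugacy classes in the stable class below $b$, and $\eta$ corresponds to $b$. By Harish-Chandra's bound for orbital integrals, $f^\natural$ is bounded. It has bounded support and is continuous on the $G$-regular set.

For a function $f^H$ on $H$, the function $(f^H)^\natural$ is the stable orbital integral. It is the density of the push-forward of $f^H\,dh$ to $\cc_H$ with respect to the smooth positive measure $db=|D_H(\eta)|^{1/2}d\eta$. The map $H\to\cc_H$ is a submersion along a Steinberg cross-section, so every function in $C_c^\infty(\cc_H)$ has the form $(f^H)^\natural$.

\subsection{Unramified places}
Let $k\supset\mu_n$ be a number field. At almost all places $v$, the cover splits over $K=G(O_v)$, with the splitting generated by $T_{ad}(O_v)$ and the $\bar e_\alpha(O_v)$.

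We use two theorems of Ng\^o \cite[Th\'eor\`emes 1, 2]{Ngo}, which hold in characteristic $0$ for large residual characteristic \cite{CHL}. Both concern normalized orbital integrals of the unit function of a Lie algebra, that is, the characteristic function of a hyperspecial lattice. The first says that its $\kappa$-orbital integrals, based on an integral Kostant section, are the stable orbital integrals of the unit function of the unramified endoscopic Lie algebra. The second says that its stable orbital integrals agree for two unramified groups with isogenous root data; here the roots may be rescaled.

\begin{prop}\label{P:FL}
For almost all $v$, the units $f$ and $f^H$ of the spherical Hecke algebras of $\ol G(k_v)$ and $H(k_v)$ satisfy $f^\natural=(f^H)^\natural$.
\end{prop}

\begin{proof}
Both sides vanish unless $b$ is integral. In that case we can take $\eta\in H(O_v)$, and a base point $\tilde\gamma_0$ in $K$ with regular reduction. Let $\eta=\eta_s\eta_u$ and $\gamma_0=zu_0$ be the topological Jordan decompositions, so that $z=\iota\eta_s$. The group $G_z$ is unramified, with hyperspecial subgroup $K_z=K\cap G_z$. By \cite[Proposition 7.1]{Ko1}, every element of $K$ stably conjugate to $\gamma_0$ is $K$-conjugate to some $zu$, with $u\in K_z$ stably conjugate to $u_0$ in $G_z$. This $u$ is unique up to $K_z$-conjugacy. Since $\eta_u$ is the $n$-th power of a pro-$p$ element, Lemma \ref{L:desc} gives
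$$\Lambda_G(\eta,zu)=\angb{\PP_L}{\kappa_{\eta_s}},$$
where $zu$ is lifted by the splitting of $K$.

Taking logarithms, we find that $f^\natural(b)$ is the $\kappa_{\eta_s}$-orbital integral of the unit function of $\g_z$. It is formed for the group $L\times Z(G_z)^\circ$, which maps to $G_z$ by an isogeny of degree prime to $p$. It is based at $\log u_0$, which has regular reduction and is therefore $L_{ad}(O_v)$-conjugate to a point of the Kostant section. The same descent shows that $(f^H)^\natural(b)$ is the stable orbital integral at $\log\eta_u$ of the unit function of ${\rm Lie}(H_{\eta_s})$.

By Lemma \ref{L:desc}, the endoscopic group defined by $T_L$ and $\kappa_{\eta_s}$ has roots $\{\alpha:\alpha_H(\eta_s)=1\}$. Its root datum is thus isogenous to that of $H_{\eta_s}$, compatibly with $\Gamma$. As $H_{\eta_s}$ is unramified, inertia acts on $T_L$ through the Weyl group of these roots, so the endoscopic datum is unramified. The two theorems now give the result.
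\end{proof}

\subsection{A Hecke operator}
Fix a place $v_0$ of large residual characteristic, with uniformizer $\varpi$ and residue field of order $q$. Let $\mathcal I\subset K$ be the Iwahori subgroup defined by $B$. Let $\ell$ be the length function of $Y\rtimes W$, and $\ell_H$ that of the affine Weyl group $W_a=Y^{sc}_{Q,n}\rtimes W$ of $H$. We use a theorem of Savin \cite{Sav} and R. Wang, in the form stated in \cite[\S2]{KOW}. The Hecke algebra of $(\ol G(k_{v_0}),\mathcal I)$ contains elements $t_x$, $x\in W_a$, which satisfy the Iwahori--Matsumoto relations of $W_a$ with parameter $q$. The function $t_x$ is supported over $\mathcal Ix\mathcal I$, where its absolute value is $q^{(\ell_H(x)-\ell(x))/2}/\vol(\mathcal I)$.

Fix a strictly dominant $\lambda\in Y^{sc}_{Q,n}$. Let $f_m=q^{-m\ell_H(\lambda)}t_{m\lambda}$, which is the $m$-th power of $f_1$, and let $f_m^H$ be the analogous function on $H$.

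\begin{lm}\label{L:Hecke}
{\rm(i)} There is $\vartheta\in\C$ with $|\vartheta|=1$ such that $f_m^\natural=\vartheta^m(f^H_m)^\natural$ for all $m\geqslant1$.

{\rm(ii)} In a unitary module of the Hecke algebra, let $V$ be the subspace on which every $t_x$ acts by $q^{\ell_H(x)}$. Then $f_1$ has operator norm less than $1$ on $V^\perp$.
\end{lm}

\begin{proof}
(i) Put $a=\s(\lambda(\varpi))$. Every element of $\mathcal Ia^m\mathcal I$ is $\mathcal I$-conjugate to some $t\in a^mT(O_{v_0})$, and $gtg^{-1}$ lies over $\mathcal Ia^m\mathcal I$ only if $g\in\mathcal IT$. Moreover $|D_G(t)|=q^{m\ell(\lambda)}$. Hence
$$O(t,f_m)=\vartheta^mq^{-m\ell_H(\lambda)/2}/\vol(T(O_{v_0})),$$
where $\vartheta$ is the phase of $f_1(a)$. The same holds on $H$ with $\vartheta=1$. Now apply Lemma \ref{L:Lambda}(iv).

(ii) We use an angle argument, as in \cite{DJ}. For a simple reflection $s_i$ of $W_a$, $0\leqslant i\leqslant r$, the adjoint of $t_{s_i}$ is a multiple of $t_{s_i}$ satisfying the same quadratic relation, so it equals $t_{s_i}$. Thus $p_i=(q-t_{s_i})/(q+1)$ is an orthogonal projection. As $r\geqslant2$, any two of the $s_i$ generate a finite dihedral group. In an irreducible two-dimensional module of its Hecke algebra, $\tr(p_ip_j)=2q(1+\cos\phi)/(q+1)^2\leqslant4/q$ for some angle $\phi$. Therefore
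$$p_ip_j+p_jp_i\geqslant-2q^{-1/2}(p_i+p_j).$$
So $\mathsf P=\sum p_i$ satisfies $\mathsf P^2\geqslant(1-2rq^{-1/2})\mathsf P$, and $\mathsf P$ is bounded below on $V^\perp=(\ker\mathsf P)^\perp$.

Now $f_1$ is a product of the contractions $t_{s_i}/q=1-(1+q^{-1})p_i$, and every $i$ occurs because $\lambda$ has infinite order. Suppose that unit vectors $u_j$ satisfy $\|f_1u_j\|\to1$. Applying the factors one at a time, we get $p_iu_j\to0$ for every $i$. This is impossible in $V^\perp$.
\end{proof}

\section{The character of $\Theta(\tau)$}\label{S:char}

For a standard Levi subgroup $M$ of $G$ over a local field, define
$$\Xi_M(\tilde\gamma)=|\mathsf a|^{-1/2}\sum_{\iota\eta=\gamma}\Lambda_M(\eta,\tilde\gamma)\,\frac{|D_{M_H}(\eta)|^{1/2}}{|D_M(\gamma)|^{1/2}} .$$
This function is locally integrable, and it is invariant under translation by the central subgroup $\s(Z(M_H))$. By the Weyl integration formula, $\Xi_G(f)$ is a fixed positive multiple of $\int f^\natural\,db$. We shall show that $\Xi_M$ is the character of a theta representation.

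Choose a totally imaginary number field $k\supset\mu_n$ with a place $v_F$ such that $k_{v_F}=F$, and take $v_0\neq v_F$. Let $[G]$ be the quotient of $G(k)\backslash G(\A)$ by the usual connected central subgroup at infinity. For a test function $f$ on the adelic cover, one of whose components has regular elliptic support, put
$$J(f)=\int_{[G]}\sum_{\gamma\in G(k)}f(x^{-1}\gamma x)\,dx .$$

\subsection{The geometric side}
We recall the prestabilization formula \cite[\S9]{Ko1}, which is also valid for Lie algebras. Consider a regular elliptic stable class of a quasi-split group $G'$ over $k$, whose centralizer is a torus $T'$. Let $\Psi$ be a finitely supported function on the $G'(\A)$-classes in the adelic stable class. Then
\begin{equation}\label{E:Kot}
{\rm Tam}(T')\sum_{\text{rational }\gamma}\Psi(\gamma)={\rm Tam}(G')\sum_{\kappa\in\mathfrak K}\ \sum_{\text{adelic }\gamma}\angb{\inv(\gamma)}\kappa\,\Psi(\gamma).
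\end{equation}
Here Tam is the Tamagawa number, and $\mathfrak K$ is a subgroup of $(\hat T'/Z(\hat G'))^\Gamma$. It equals $\hat T'^{\Gamma}/Z(\hat G')$ if $G'$ is split.

Call $f=\otimes f_v$ generic if, for each conjugacy class of $W$, some $f_v$ is supported on regular elements whose centralizer is an unramified torus of that type.

\begin{lm}\label{L:geom}
There is a constant $C>0$ such that for all generic $f$,
$$J(f)=C\sum_{b\in\cc_H(k)}\ \sideset{}{'}\prod_vf_v^\natural(b).$$
The product is regularized by the convergence factors of the Tamagawa measure of the torus of $b$. These factors are positive, and are the same for $G$ and $H$.
\end{lm}

\begin{proof}
Let $\gamma\in G(k)$ be a class contributing to $J(f)$, with centralizer $T'$. The image of $\Gamma$ in $W$ meets every conjugacy class, so it is $W$. Also $\gamma$ commutes with $T'(\A)$ in the cover, for otherwise its contribution vanishes. We claim that $\gamma\in\iota T'_H(k)$.

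Choose $\eta\in T'_H(\ol k)$ over $\gamma$, and consider the cocycle $c(\sigma)=\sigma\eta/\eta\in A\subset\hat T'$. Let $\sigma$ be a Frobenius element at an unramified place $v$, and let $y\in Y^\sigma$. Since $\gamma$ commutes with $y(k_v^\times)$, \eqref{E:rel} shows that the character $B_Q(y,\cdot)$ takes $\gamma$ into $k_v^{\times n}$. This means that $c(\sigma)(y)=1$. Hence $c(\sigma)\in(\sigma-1)\hat T'$, and by Chebotarev this holds for all $\sigma\in\Gamma$. In particular $c$ factors through $W$.

Modify $c$ by a coboundary in $\hat T'$ so that it is trivial on the Coxeter element $s_1\cdots s_r$. We have $c(s_i)=\alpha_i(z_i)$ with $z_i\in\C^\times$, and so $\prod_i(s_1\cdots s_{i-1}\alpha_i)(z_i)=1$. The roots occurring here form a basis of the root lattice, which is a direct summand of $X$. Thus all $z_i=1$, and $c$ is trivial in $H^1(k,\hat T')$. The map $\hat T^W\to\hat T_H^W$ is onto, since these are the connected groups $Z(\hat G)$ and $Z(\hat H)$. By \eqref{E:A}, $c$ is trivial in $H^1(k,A)$. This proves the claim.

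There are exactly $|A^W|$ rational $\eta$ over $\gamma$. For each of them, the product formula shows that the adelic orbital integral at $\gamma$ is $\prod'_v\Lambda_G(\eta,\tilde\gamma_v)O(\tilde\gamma_v,f_v)$. Now apply \eqref{E:Kot}, in which $\mathfrak K=\hat T^W/Z(\hat G)$ is trivial.
\end{proof}

\subsection{The spectral side}
Let $\mathcal L$ be the space of genuine square-integrable functions on the cover of $[G]$ which are invariant under $\s(Z_H(\A))$ and $\mathcal I$, where $Z_H=Z(H)$. Let $V\subset\mathcal L$ be as in Lemma \ref{L:Hecke}, and let $R$ denote right translation. For a test function $f$ away from $v_0$, the operator $R(f\otimes f_m)$ on $\mathcal L$ has kernel
$$K_m(x,y)=\int_{Z_H(k)\backslash Z_H(\A)}\sum_{\gamma\in G(k)}(f\otimes f_m)(\s(z)x^{-1}\gamma y)\,dz .$$
Put $J_m(f)=\int_{[G]}K_m(x,x)\,dx$.

\begin{lm}\label{L:spec}
The operator $R(f)$ is of trace class on $V$. If $f$ is generic, then $J_m(f)\to\tr(R(f)|V)$ as $m\to\infty$.
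\end{lm}

\begin{proof}
For $x$ in a Siegel set $\mathfrak S$ with torus component $a$, put $\delta_B(x)=\delta_B(a)$ and $h(x)=\max_{\alpha\in\Delta}\log|\alpha(a)|$. Let $\phi$ be a test function away from $v_0$. Reduction theory and the Cauchy--Schwarz inequality give
\begin{equation}\label{E:sup}
|R(\phi)u(x)|\ll\delta_B(x)^{1/2}\|u\|\quad(u\in\mathcal L),\qquad\int_{h(x)\leqslant N}\delta_B(x)\,dx\ll N^r .
\end{equation}

We improve the first bound for $u\in V$. Put $u'=R(\phi)u$; it is $K$-invariant at $v_0$. Let $\alpha$ attain the maximum $h(x)$, and let $P=MN_P$ be the corresponding maximal parabolic subgroup. The derivatives of $u'$ also satisfy \eqref{E:sup}. So by \cite[I.2.10]{MW2}, $u'(x)$ differs from the constant term $u'_P(x)$ by $O(\delta_B(x)^{1/2}e^{-h(x)}\|u\|)$.

Let $\lambda'\in Y^{sc}_{Q,n}$ be nonzero, dominant and orthogonal to the roots of $M$. Put $z=\s(\lambda'(\varpi))$, which is central in $\ol M$. The set $\mathcal Iz\mathcal I/\mathcal I$ is represented by $q^{\ell(\lambda')}$ elements of $N_Pz$. Hence the equation $t_{\lambda'}u'=q^{\ell_H(\lambda')}u'$ gives
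$$|\delta_B^{-1/2}u'_P|(zx)=q^{\ell_H(\lambda')/2}\,|\delta_B^{-1/2}u'_P|(x).$$
We can iterate this a number of times proportional to $h(x)$ without leaving $B(k)\mathfrak S$, where $u'_P$ satisfies \eqref{E:sup}. We obtain $|u'(x)|\ll\delta_B(x)^{1/2}e^{-\epsilon h(x)}\|u\|$ for some $\epsilon>0$. So $R(\phi)$ is Hilbert--Schmidt on $V$. By Dixmier--Malliavin, $f$ is a finite sum of convolutions $\phi_1*\phi_2$. Thus $R(f)|V$ is of trace class, and its trace is the integral of its kernel $K_V(x,x)$.

By \eqref{E:sup} and Lemma \ref{L:Hecke}(ii), there is $\epsilon'>0$ with
$$|K_m(x,x)-K_V(x,x)|\ll e^{-\epsilon'm}\delta_B(x).$$
There is also a constant $C$ such that, when $h(x)>Cm$, every $\gamma$ contributing to $K_m(x,x)$ lies in a proper parabolic subgroup. For generic $f$ there is no such $\gamma$. So $J_m(f)$ is the integral of $K_V(x,x)$ over $h(x)\leqslant Cm$, up to $O(m^re^{-\epsilon'm})$.
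\end{proof}

\begin{prop}\label{P:virt}
Over $F$ one has $\Xi_G=\sum_\pi a_\pi\chi_\pi$ as distributions, where $\pi$ is irreducible and $a_\pi\in\C$. For each compact open subgroup, only finitely many $\pi$ with $a_\pi\neq0$ have nonzero fixed vectors.
\end{prop}

\begin{proof}
Let $\Sigma$ consist of $v_F$ and the archimedean places. We first choose $f_v$ and $f_v^H$ for $v\notin\Sigma\cup\{v_0\}$, with $f_v^\natural=(f_v^H)^\natural$ nonnegative and nonzero. At almost all places we take the units, by Proposition \ref{P:FL}. At the others we take for $f_v$ a nonnegative bump function at a regular base point. We use enough places and tori to make $f$ and $f^H$ generic.

Only finitely many automorphic characters of $H(\A)/Z_H(\A)$ are unramified outside $\Sigma$ and these places. For each nontrivial one, choose a further place $v$ where it is nontrivial. There let $f_v$ be a sum of bump functions at split base points, such that $f_v^\natural\,db$ pushes forward to a uniform measure on the finite group $H(k_v)/Z_H(k_v)H_{der}(k_v)$. By strong approximation, the space $V$ for $H$ is spanned by automorphic characters, and now only the trivial one contributes to the trace. So Lemma \ref{L:spec} for $H$ shows that $J_m(f^H)$ tends to a fixed positive multiple of $\int(f_\Sigma^H)^\natural\,db$, for every $f^H_\Sigma$.

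By Lemma \ref{L:geom} for $H$, we have $J_m(f^H)=\mu_m((f_\Sigma^H)^\natural)$ for a positive measure $\mu_m$ on $\cc_H(k_\Sigma)$, carried by the $G$-regular set. We have just shown that $\mu_m$ converges weakly to a positive multiple of $db$. By Lemmas \ref{L:geom}, \ref{L:Lambda}(iii) and \ref{L:Hecke}(i), $J_m(f)$ is a fixed positive multiple of $\vartheta^m\mu_m(f_\Sigma^\natural)$. The function $f_\Sigma^\natural$ is bounded, has bounded support and is continuous outside a closed null set, so weak convergence applies to it. Let $m\to\infty$ along a sequence with $\vartheta^m\to1$. For all $f_\Sigma$ we get
\begin{equation}\label{E:trace}
\tr(R(f)|V)=C\,\Xi_G(f_{v_F})\,\Xi_G(f_\infty),\qquad C>0 .
\end{equation}

It remains to cut $V$ down to an admissible representation. At a complex place, $|D_H|^{1/2}$ is a combination of the characters $\eta^{w\rho_H}\bar\eta^{w'\rho_H}$, where $\rho_H$ is the half sum of the positive roots of $H$. Hence $\Xi_G$ is there a combination of principal series characters with one infinitesimal character. Fix $f_\infty$, isotypic on the right under a maximal compact subgroup, with $\Xi_G(f_\infty)\neq0$.

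Let $\Omega$ be the nonnegative left-invariant Laplacian of $G(k_\infty)$ defined by the Cartan involution. On functions of our type it is a constant minus the Casimir operator. By finite propagation speed, $f_\infty^t=\cos(t\sqrt\Omega)f_\infty$ has compact support. The wave equation gives $\Xi_G(f_\infty^t)=\cos(tr_0)\,\Xi_G(f_\infty)$ for some $r_0\in\C$.

Test functions act on $V$ by compact operators. So at each finite level, $\sqrt\Omega$ has discrete spectrum $\{r_j\}$ with finite multiplicities. For $f_\infty^t$, the left side of \eqref{E:trace} is an absolutely convergent sum $\sum_jb_j\cos(tr_j)$. By the uniqueness of such expansions, \eqref{E:trace} stays true when $R(f)$ is compressed to the $r_0^2$-eigenspace of $\Omega$. At our fixed level away from $v_F$, this eigenspace is an admissible unitary representation of $\ol G$. The proposition follows.
\end{proof}

\subsection{Identification of the character}
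Put $Z_M=\s(Z(M_H))$. For genuine invariant functions on $\ol M/Z_M$, consider the elliptic pairing
$$\angb{\chi}{\chi'}_{ell}=\sum_{T'}|W(M,T')|^{-1}\int_{T'/Z_M}|D_M|\,\chi\,\ol{\chi'} .$$
Here $T'$ runs over the classes of elliptic maximal tori, and $T'/Z_M$ has volume $1$. We need the following facts on virtual representations $\Pi$ of $\ol M/Z_M$.
\begin{enumerate}
\item[(a)] There is a test function $f_\Pi$ with $\chi(f_\Pi)=\angb\chi{\chi_\Pi}_{ell}$ for every such locally integrable $\chi$.
\item[(b)] Square-integrable irreducible representations have norm $1$, and representations with different cuspidal supports are orthogonal.
\item[(c)] If $\Pi$ has norm $0$, then it is a combination of properly induced representations.
\end{enumerate}
They follow as in \cite[\S\S5--6]{Art} from the harmonic analysis on covers established in \cite{BJ, Li2, Li3}. Indeed, by the Langlands classification and the theory of $R$-groups, Arthur's elliptic virtual representations $\sigma$ form a basis modulo properly induced representations, compatibly with cuspidal supports. The trace Paley--Wiener theorem gives each $\sigma$ a pseudo-coefficient. By the local trace formula, its orbital integrals on the elliptic set are a positive multiple of $|D_M|^{1/2}\bar\chi_\sigma$, and they vanish elsewhere. The multiple is $1$ for square-integrable $\sigma$. So the $\sigma$ are orthogonal of positive norm, which gives (a)--(c).

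\begin{lm}\label{L:norm}
One has $\angb{\Xi_M}{\Xi_M}_{ell}=1$.
\end{lm}

\begin{proof}
Let $\gamma$ be regular in an elliptic torus $T'$. As $H^1(F,M)=1$, the classes in its stable class form a torsor under $H^1(F,T')$. An element $\zeta\in A^\Gamma$ pairs trivially with this group exactly when it lies in
$$A_M:=A\cap Z(\hat M)=A\cap Z(M_H).$$
By Lemma \ref{L:Lambda}(ii), the sum of $|D_M|\,|\Xi_M|^2$ over the stable class is therefore
$$|\mathsf a|_F^{-1}\,|H^1(F,T')|\,|A_M|\sum_{\iota\eta=\gamma}|D_{M_H}(\eta)|.$$
Its mean over $\gamma$ is the mean of $|D_{M_H}|$ over $T'_H(F)$ multiplied by
\begin{equation}\label{E:factor}
|\mathsf a|_F^{-1}\,|H^1(F,T')|\,|A_M|\,|A^\Gamma|\,/\,[T'(F):\iota T'_H(F)].
\end{equation}
By duality, the kernel of $H^2(F,T'_H)\to H^2(F,T')$ has order $[X^*(M_H):X^*(M)]=|A_M|$. The cohomology sequence of $A\to T'_H\to T'$ then gives
$$[T'(F):\iota T'_H(F)]\,|H^1(F,T'_H)|\,|H^2(F,A)|=|H^1(F,A)|\,|H^1(F,T')|\,|A_M| .$$
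Tate's Euler characteristic formula reads $|A^\Gamma|\,|H^2(F,A)|=|\mathsf a|_F\,|H^1(F,A)|$. So \eqref{E:factor} equals $|H^1(F,T'_H)|$. Summing over stable classes of tori, we see that $\Xi_M$ has the same norm as the constant function $1$ on $M_H$. This is the norm of the Steinberg character, which is $1$.
\end{proof}

\begin{prop}\label{P:char}
Let $\tau_M$ be the irreducible representation of $\ol T$ with $\tau_M\circ\s=\delta_{B_H\cap M_H}^{1/2}$, and let $\Theta_M$ be its theta representation of $\ol M$. Then $\chi_{\Theta_M}=\Xi_M$, and $r_T\Theta_M$ is irreducible.
\end{prop}

\begin{proof}
Let $\mathbf\Pi=\sum a_\pi\pi$ be the formal sum of Proposition \ref{P:virt}. Let $P=MN$ be a standard parabolic subgroup, and view $\delta_{P_H}$ as a positive character of $M$. On the elements of $\ol M$ which strictly contract $N$, one has $\chi_\pi=\delta_P^{1/2}\chi_{r_M\pi}$ by Casselman's theorem \cite{Cas}, whose proof is the same for covers. On these elements we also have $|D_G|=\delta_P^{-1}|D_M|$, and likewise for $H$. By Lemma \ref{L:Lambda}(iv), the formal sum
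$$\mathbf\Pi_M=\delta_{P_H}^{1/2}\otimes r_M\mathbf\Pi$$
has character $\Xi_M$ on this open set. Any test function is moved into this set by all large powers $z^j$ of a suitable $z\in Z_M$. On these translates both distributions give finite exponential sums in $j$. So $\mathbf\Pi_M$ has character $\Xi_M$ everywhere.

By \eqref{E:dim}, $\Xi_T$ is the character of $\tau_T$. Hence $r_T\mathbf\Pi_M$ is irreducible, and is the conjugate of $\tau_M$ by the longest element of $W_M$. Decompose $\mathbf\Pi_M$ according to cuspidal supports; each component is a finite sum. Since $\tau_M$ is regular for $W_M$, the component with the cuspidal support of $\Theta_M$ is exactly $\Theta_M$, and $r_T\Theta_M$ is irreducible.

By the geometric lemma, the Aubert dual of $\Theta_M$ is, up to sign, the irreducible representation with Jacquet module $\tau_M$. This is square-integrable by Casselman's criterion, so $\Theta_M$ has norm $1$. By (a) and (b), each component $\Pi$ of $\mathbf\Pi_M$ satisfies $\angb{\Xi_M}{\chi_\Pi}_{ell}=\angb{\chi_\Pi}{\chi_\Pi}_{ell}$. Bessel's inequality and Lemma \ref{L:norm} show that all components other than $\Theta_M$ have norm $0$.

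Suppose that $\mathbf\Pi$ has a nonzero component $\Pi\neq\Theta_G$, and take $M$ minimal with $r_M\Pi\neq0$. By (c), $r_M\Pi$ is a combination of properly induced representations. By the geometric lemma, all such combinations are killed by a product of operators $\Ind_{M'}^M r_{M'}-d$, with $M'\subsetneq M$ and $d$ a positive integer \cite[\S5]{BDK}. But every $r_{M'}$ kills $r_M\Pi$, so this product multiplies it by a nonzero scalar. This is a contradiction. So $\mathbf\Pi=\Theta_G$, and hence $\mathbf\Pi_M=\Theta_M$.
\end{proof}

\subsection{Proof of Theorem \ref{T:germ}}\label{SS:germ}
Write
$$\mathcal G_\varrho=|\KK|^{-1}\sum_{\kappa\in\KK/W}\wt(\kappa)\,\FF_{\kappa,\varrho}.$$

\emph{Step 1: germs of $\Xi_M$ at central elements.} In this step $\KK$ and $\mathcal G_\varrho$ are formed for $M$. Let $\tilde z$ lie over $z\in Z(M)$, and let $\xi\in\mathfrak m_{der}$ be small and regular. We claim that
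\begin{equation}\label{E:germz}
\Xi_M(\tilde z\exp\xi)=e\cdot\dim\tau_M\cdot\mathcal G_{\varrho}(\xi),
\end{equation}
where $e$ and $\varrho$ depend only on $\tilde z$, and both equal $1$ for $\tilde z=1$.

We may assume that $\det z\in\det\iota T_H(F)$, since otherwise the left side is zero. As $\xi\to0$, the base point of $z\exp\xi$ on the cross-section tends to a lift of $z\exp\xi_{00}$, with $\xi_{00}$ regular nilpotent. So it is $e^{-1}\tilde z\exp\xi_0$, with $e\in\mu_n$ constant and $\xi_0$ close to $\xi_{00}$. If $\tilde z=1$, then $e=1$ by \eqref{E:miura}. The element $\xi_0$ is $M_{der}(F)$-conjugate to a point of a Kostant section through $\xi_{00}$. We may use this section to define $\inv$, since changing the section multiplies $\mathcal G_\varrho$ by a constant, and leaves $\mathcal G_1$ unchanged.

The elements over $z\exp\xi$ are the $\eta\exp\xi$ with $\iota\eta=z$. By Lemma \ref{L:desc},
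$$\Lambda_M(\eta\exp\xi,\tilde z\exp\xi)=e\,\angb{\inv(\xi)}{\kappa_\eta},$$
$$|D_{M_H}(\eta\exp\xi)|^{1/2}=\wt(\kappa_\eta)\prod_{\alpha\in\Phi_{\kappa_\eta}}|\alpha(\xi)|^{1/2}.$$
Fix $z_H\in Z(M_H)(\ol F)$ over $z$, and write $\eta=z_H\zeta$ with $\zeta\in A$. Then $\kappa_\eta$ is the image of $\zeta$ under the restriction map $A\to\KK$, which is onto with kernel $A_M$. The element $\eta$ is rational if and only if $\sigma\zeta/\zeta=z_H/\sigma z_H$ for all $\sigma$. This says that $\kappa_\eta$ is $\Gamma$-fixed and that $\varrho_{\kappa_\eta}$ is $\varrho:\sigma\mapsto z_H/\sigma z_H$. Finally $|\mathsf a|_F^{-1/2}|A_M|=\dim\tau_M/|\KK|$ by \eqref{E:dim}. This proves \eqref{E:germz}.

\emph{Step 2: restriction to $\ol G_{sc}$.} From now on $\ol G$ is arbitrary. The pull-back of $\tau$ to $\ol T_{sc}$ is a sum of exceptional representations $\tau_j$. Since $\Theta(\tau)$ is the image of the long intertwining operator, its pull-back to $\ol G_{sc}$ is $\bigoplus_j\Theta(\tau_j)$.

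Any two exceptional representations of $\ol T_{sc}$ differ by a character of
$$T_{sc}\Big/\prod_{\alpha\in\Delta}\alpha^\vee(F^{\times n_\alpha}).$$
By \eqref{E:rel}, every such twist is realized by conjugation by an element of $T_{ad}(F)$. Thus the theta representations of $\ol G_{sc}$ form one $G_{ad}(F)$-orbit. Saturation means, by duality, that $Y$ maps onto $Y^{ad}/\bigoplus\Z n_\alpha\omega_\alpha^\vee$. In that case $T$ already acts transitively, so all exceptional representations occur equally often among the $\tau_j$. Then the germ of $\Theta(\tau)$ is $G_{ad}(F)$-invariant.

\emph{Step 3: conclusion.} Every cover of an almost simple, simply connected group occurs as $\ol M_{der}$ in Step 1; for ${\rm SL}_2$ take a Levi subgroup in type $A_2$. The cover $\ol M$ is saturated. So $\Theta_M$ restricts to a sum in which all theta representations $\Theta(\tau_j)$ of $\ol M_{der}$ occur equally often.

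Let $\tilde t$ be central in the covering torus of $\ol M_{der}$. Then $\alpha(t)\in F^{\times n_\alpha}$ for the simple roots $\alpha$ of $M$. So there is $t_H\in T_H(F)$ such that $\tilde z=\tilde t\,\s(t_H)^{-1}$ lies over $Z(M)$. This element acts on the $\Theta(\tau_j)$-isotypic part of $\Theta_M$ by the scalar $\tau_j(\tilde t)\,\tau_M(\s(t_H))^{-1}$. Non-isomorphic $\tau_j$ have distinct central characters. Varying $\tilde t$ in \eqref{E:germz}, we conclude that the germ of each $\Theta(\tau_j)$ is a combination of the $\mathcal G_\varrho$.

Averaging over $G_{ad}(F)$ picks out the term $\varrho=1$. By \eqref{E:germz} with $\tilde z=1$, the coefficient of $\mathcal G_1$ is $\dim\tau_j$. Proposition \ref{P:char} also gives $\dim r_T\Theta(\tau_j)=\dim\tau_j$. These statements are compatible with products of almost simple groups, and Step 2 now gives the theorem. \qed

\section{The nilpotent support of $\FF_{\kappa,\varrho}$}\label{S:supp}

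We use the fact that a nilpotent element over a number field lies in the same geometric orbit at all places. For a connected reductive group $G$ with anisotropic center over a number field $k$, put
$$J(\phi)=\int_{[G]}\sum_{\xi\in\g(k)}\phi(g^{-1}\xi g)\,dg .$$
Embed $t>0$ diagonally at the archimedean places, let $|t|$ be its idele norm, and put $f_t(\xi)=f(t^{-2}\xi)$.

\begin{lm}\label{L:asym}
Let $f=\otimes f_v\in C_c^\infty(\g(\A))$, where $\hat f_v$ has regular elliptic support for some finite $v$. Let $d\geqslant0$. Suppose that $f$ vanishes on the $G(\A)$-orbit of every nonzero nilpotent $\xi\in\g(k)$ whose orbit has dimension at most $d$. Then, as $t\to0$,
$$J(\widehat{f_t})=\vol([G])f(0)+o(|t|^d).$$
\end{lm}

\begin{proof}
Let $\|\cdot\|$ be an adelic height. For a parabolic subgroup $P=MN$, let $h_P(g)$ be the infimum of $\log\|pg\|$ over $p\in M(k)N(\A)$.

Only elliptic $\xi$ occur in $J(\widehat{f_t})$, and they lie in a fixed lattice. Such a $\xi$ lies in no proper parabolic subalgebra. So for $g$ in a Siegel set, $g^{-1}\xi g$ has archimedean norm $\gg e^{\epsilon h_G(g)}$. By the rapid decay of $\hat f_\infty$, the region $h_G(g)>C|\log t|$ contributes $O(|t|^{d+1})$ if $C$ is large.

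On the remaining region we apply the Poisson formula, which replaces $\widehat{f_t}$ by $f_t$. For small $t$ only nilpotent $\xi$ then occur, because the invariants of $\xi$ lie in a fixed lattice and are small. The term $\xi=0$ gives the main term. For a nonzero geometric orbit $\OO$ put
$$I(t,T)=\int_{g\in[G],\ h_G(g)\leqslant T}\ \sum_{\xi\in\OO(k)}|f_t|(g^{-1}\xi g)\,dg .$$
It suffices to prove that, for $t\leqslant1\leqslant T$ and $r$ the rank of $G$,
\begin{equation}\label{E:homog}
I(t,T)\ll|t|^{\dim\OO}\,(T+|\log t|)^r .
\end{equation}
For $t=1$ this holds as in \eqref{E:sup}, since on a Siegel set the sum over all of $\g(k)$ is bounded by a multiple of the modulus character.

Let $\lambda$ be the Jacobson--Morozov cocharacter of a point of $\OO(k)$, with grading $\g=\bigoplus\g_i$ and parabolic subgroup $P=MN$. Then $\OO=G\times^P(\g_2^\circ+\g_{\geqslant3})$, where $\g_2^\circ$ is the open $M$-orbit in $\g_2$. Unfold $I(t,T)$ to an integral over $P(k)\backslash G(\A)$. Let $I'(t,T)$ be the same integral with the condition $h_P(g)\leqslant T$ in place of $h_G(g)\leqslant T$.

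Since $N(k)\backslash N(\A)$ is compact, $h_G\leqslant h_P+O(1)$. Conversely, $h_P\ll1+h_G$ on the support of the integrand. To see this, write $g=\gamma g_0$ with $\gamma\in G(k)$ and $\log\|g_0\|\leqslant h_G(g)+1$. The rational point $\gamma^{-1}\xi\gamma$ has logarithmic height $O(1+h_G(g))$. The morphism $\OO\to G/P$ lifts to $G$ on the members of a finite open cover. So $P(k)\gamma$ has a representative of logarithmic height $O(1+h_G(g))$, as required.

For $\xi_2\in\g_2^\circ$, the $N$-orbit of $\xi_2$ is $\xi_2+\g_{\geqslant3}$. Integrating over $N(k)\backslash N(\A)$, we get
$$I'(t,T)=\int_{\substack{M(k)N(\A)\backslash G(\A)\\ h_P(g)\leqslant T}}\ \sum_{\xi_2\in\g_2^\circ(k)}\int_{\g_{\geqslant3}(\A)}|f_t|\big(g^{-1}(\xi_2+\xi')g\big)\,d\xi'\,dg .$$
Substitute $g\mapsto\lambda(t)^{-1}g$ and rescale $\xi'$. This turns $f_t$ into $f$, and changes $h_P$ by $O(|\log t|)$. The Jacobian is $|t|$ to the power
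$$\sum_{i\geqslant1}i\dim\g_i-\sum_{i\geqslant3}(i-2)\dim\g_i=\dim\g_1+2\dim\g_{\geqslant2}=\dim\OO .$$
Thus $I(t,T)\leqslant|t|^{\dim\OO}I(1,C'(T+|\log t|))$ for a constant $C'$, which proves \eqref{E:homog}.
\end{proof}

\begin{prop}\label{P:supp}
The function $\FF_{\kappa,\varrho}$ is a linear combination of the $\hat\mu_\OO$ with $\OO\otimes\ol F=\OO_\kappa$.
\end{prop}

\begin{proof}
We may assume that $G$ is simply connected and that $\FF=\FF_{\kappa,\varrho}$ is nonzero. The formula defining $\varrho_\kappa$ embeds ${\rm Stab}_W(\kappa)/W_\kappa$ into $\Hom(Y^{ad}/Y^{sc},\mu_n)$, and $\varrho$ takes values in the image. So $(\kappa,\varrho)$ defines a quasi-split endoscopic group $G'$ with roots $\Phi_\kappa$. Its transfer factor is $\angb{\inv(\xi)}{\kappa'}$ by \cite{Ko2}. By \cite{Wa1, Ngo}, every $\phi\in C_c^\infty(\g)$ has a transfer $\phi'\in C_c^\infty(\g')$, whose stable orbital integrals are the $\kappa$-orbital integrals of $\phi$. The Weyl integration formula gives
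\begin{equation}\label{E:const}
\int_{\g'}\phi'=C\int_\g\phi\,\FF,\qquad C>0 .
\end{equation}

If $G'$ is not elliptic, then $\FF$ is a multiple of the function parabolically induced from the analogous function on a proper Levi subalgebra. Induction takes $\hat\mu_\OO$ to a combination of terms belonging to the induced geometric orbit \cite[II.1.3]{MW1}, and induction of orbits corresponds to truncated induction \cite{LS}. So we may assume that $G'$ is elliptic.

Put $d=\dim\OO_\kappa$. Since $\FF(t^2\xi)=|t|^{-d}\FF(\xi)$, it suffices to show that the Fourier transform of $\FF$ is supported in the Zariski closure of $\OO_\kappa$. So let $f_F\in C_c^\infty(\g)$ vanish on this closure. We must show that $\int\hat f_F\,\FF=0$.

\emph{A global identity.} By Krasner's lemma, we can choose a totally imaginary number field $k$ and a homomorphism $\varrho$ of its Galois group, with two places $v_F$ and $v_1$ at which we recover the given local data. Let $v$ be a finite place. A $G$-regular element of $\g'(k_v)$ gives a stable class in $\g(k_v)$, with torus $T'$, and an element $\kappa_1\in\hat T'^{\Gamma_v}$. Call $\phi_v\neq0$ adapted if it is supported near such a class, and its orbital integrals are $\angb{\inv(\xi)}{\kappa_1}^{-1}$ times a nonzero nonnegative function of the stable class. Then its $\kappa'$-orbital integrals are nonnegative. They vanish unless $\kappa'/\kappa_1$ lies in the identity component of $\hat T'^{\Gamma_v}$, which forces $\varrho_{\kappa'}=\varrho$ on $\Gamma_v$.

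Take $\phi_{v_F}=\hat f_F$. Let $\phi_{v_1}$ be adapted to an elliptic class. Choose its transfer $\phi'_{v_1}$ with regular elliptic support, and with orbital integrals constant on stable classes. Use adapted functions at the other bad finite places, and unit functions elsewhere.

By \eqref{E:Kot}, $J(\phi)$ is a sum of $\kappa'$-orbital integrals. The place $v_1$ forces $\kappa'\in W\kappa$. Moreover $\varrho_{\kappa'}$ is unramified wherever $\phi_v$ is the unit function, as this is invariant under $G_{ad}(O_v)$. This leaves finitely many possibilities for $\varrho_{\kappa'}$. We exclude each one other than $\varrho$ by using an adapted function at a further place where the two differ. For $G'$, the group $\mathfrak K$ in \eqref{E:Kot} injects into its local analogue at $v_1$, so only the stable term survives. With the fundamental lemma we obtain
\begin{equation}\label{E:JJ}
J(\phi)=C\,J(\phi'),\qquad C>0,
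\end{equation}
for any matching Schwartz functions at the archimedean places. For finite $v\neq v_F$ we have $\int\phi'_v\neq0$. At the finite places define $f_v$ and $f_v'$ by $\hat f_v=\phi_v$ and $\hat f'_v=\phi'_v$.

\emph{The complex places.} Over $\C$, the function $\FF$ is proportional on a Cartan subalgebra to
$$\sum_{w\in W}\prod_{\alpha\in w\Phi_\kappa^+}\alpha\bar\alpha\ \Big/\prod_{\alpha\in\Phi^+}\alpha\bar\alpha .$$
The numerator is the invariant of $\sigma\otimes\bar\sigma$, where $\sigma=j_{W_\kappa}^W\varepsilon$ is realized in its lowest degree. By the theorem of Barbasch--Vogan and Hotta--Kashiwara \cite[\S8]{HK}, this function is a nonzero multiple of $\hat\mu_{\OO_\kappa}$.

At each complex place choose $f_v\geqslant0$ in $C_c^\infty(\g(\C))$, not identically zero on $\OO_\kappa$, and zero on all other nilpotent orbits of dimension at most $d$. Normalized orbital integrals over $\C$ are constant terms along a Borel subalgebra. By \cite{Bou} there is $f'_v\in C_c^\infty(\g'(\C))$ with the same constant term as $f_v$. Constant terms commute with the Fourier transform, so $\hat f_v$ and $\hat f'_v$ match. Hence $f'_v(0)\neq0$ by \eqref{E:const}.

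Scaling the constant terms shows that $\widehat{f_t}$ matches $|t|^d\widehat{f'_t}$. Thus \eqref{E:JJ} gives
$$J(\widehat{f_t})=C\,|t|^dJ(\widehat{f'_t}).$$
Let $\xi\in\g(k)$ be nilpotent with orbit of dimension at most $d$. If $\xi\in\OO_\kappa$, then $f_F$ vanishes on its orbit; otherwise $f_\infty$ does. By Lemma \ref{L:asym}, the left side is $o(|t|^d)$. By the same lemma for $G'$, with $0$ in place of $d$, we have $J(\widehat{f'_t})\to\vol([G'])f'(0)$. So $f'(0)=0$. All factors of $f'(0)$ other than the one at $v_F$ are nonzero. Hence $\int\phi'_{v_F}=0$, and \eqref{E:const} completes the proof.
\end{proof}

\section{The wavefront sets}\label{S:WF}

For $\xi$ in the split Cartan subalgebra $\mathfrak t$, the Galois action in \eqref{E:F} is trivial. Hence, for small regular $\xi\in\mathfrak t$, Theorem \ref{T:germ} reads
\begin{equation}\label{E:split}
|D_G(\xi)|^{1/2}\chi_{\Theta(\tau)}(\exp\xi)=\frac{\dim\tau}{|\KK|}\sum_{\kappa\in\KK}\ \prod_{\alpha\in\Phi^+}p_\alpha(\kappa,\xi).
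\end{equation}
Here $p_\alpha(\kappa,\xi)$ is $|\alpha(\xi)/n_\alpha|$ if $\alpha\in\Phi_\kappa$, and $|1-\kappa(\alpha^\vee)|$ otherwise. Note that $0<p_\alpha=p_{-\alpha}\leqslant1$.

\subsection{Proof of Theorem \ref{T:main}}
By Proposition \ref{P:supp}, the part of \eqref{E:lce} belonging to a geometric orbit $\OO$ is the part of the sum in Theorem \ref{T:germ} with $\OO_\kappa=\OO$. If there is such a $\kappa$, this part is positive on $\mathfrak t$ by \eqref{E:split}. This proves the first assertion.

It remains to show that $\OO_\kappa\leqslant\OO_\nu$ for all $\kappa\in\KK$. This statement does not involve $F$. Take the $n$-fold cover of $G_{sc}$ with the same $Q$, over an absolutely unramified field of large residual characteristic. The main theorem of \cite{KOW} says that its theta representation has geometric wavefront set $\{\OO_\nu\}$. By the first assertion, every $\OO_\kappa$ occurs in its character expansion. \qed

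\subsection{Proof of Theorem \ref{T:reg}}
We have to exclude cancellation in the alternating sum \eqref{E:piS}. The following lemma does this.

\begin{lm}\label{L:pos}
Let $S\subset J\subset\Delta$, and let $p_\alpha=p_{-\alpha}\in[0,1]$ for $\alpha\in\Phi$. Then
$$\sum_{S\subset S'\subset J}(-1)^{|S'-S|}\sum_{w\in W/W_{S'}}\ \prod_{\alpha\in\Phi_{S'}^+}p_{w\alpha}\ \geqslant\ \prod_{\alpha\in\Phi_S^+}p_\alpha .$$
\end{lm}

\begin{proof}
Both sides are affine in each variable, so we may assume that all $p_\alpha\in\{0,1\}$. Remove from $Y\otimes\R$ the root hyperplanes with $p_\alpha=0$, and call the remaining components regions. The inner sum counts the facets of type $S'$ of the Coxeter fan which lie in some region.

In each region $R$ choose a Weyl chamber $C_R$. For a chamber $C\subset R$, let ${\rm Des}(C)\subset\Delta$ be the set of types of the walls of $C$ which separate it from $C_R$. A facet of type $S'$ in $R$ has a unique adjacent chamber $C$ farthest from $C_R$. This chamber lies in $R$, and $S'\subset{\rm Des}(C)$. Conversely, let $C\subset R$ and $S'\subset{\rm Des}(C)$. Every hyperplane through the facet of $C$ of type $S'$ separates $C$ from $C_R$. So none of these was removed, and the facet lies in $R$.

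Thus the inner sum is the number of chambers $C$ with $S'\subset{\rm Des}(C)$. The left side is then the number of $C$ with ${\rm Des}(C)\cap J=S$, which is nonnegative. If the right side is $1$, the facet of type $S$ of the dominant chamber $C_0$ lies in a region $R$. Taking $C_R=C_0$, we see that the image of $C_0$ under the longest element of $W_S$ is counted.
\end{proof}

Put $\OO_S=\OO_{\rm Spr}(j^W_{W_\nu^S}\varepsilon)$. By Theorem \ref{T:main} for $\ol M_S$ and \cite{LS}, every orbit in $\Ngeo(I_S)$ is at most $\OO_S$. For all $p$, the coefficients of the maximal rational orbits of an irreducible representation are positive, being dimensions of degenerate Whittaker models \cite{MW1, Pat}. Since $I_S=\sum_{S'\supset S}\pi_{S'}$ is a sum of true representations, every orbit in $\Ngeo(\pi_S)$ is at most $\OO_S$.

For small regular $\xi\in\mathfrak t$, the induced character formula and \eqref{E:split} give
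$$|D_G(\xi)|^{1/2}\chi_{I_{S'}}(\exp\xi)=\frac{\dim\tau}{|\KK|}\sum_{\kappa\in\KK}\ \sum_{w\in W/W_{S'}}\ \prod_{\alpha\in\Phi^+_{S'}}p_{w\alpha}(\kappa,\xi).$$
Here we used that $\KK$ maps onto its analogue for $M_{S'}$. Apply Lemma \ref{L:pos} with $J=\Phi(\tau)$ for each $\kappa$, and keep only the term $\kappa=e^{2\pi i\nu}$. We obtain
$$\chi_{\pi_S}(\exp\xi)\ \gg\ |D_G(\xi)|^{-1/2}\prod_{\alpha\in\Phi_\nu\cap\Phi_S^+}|\alpha(\xi)| .$$
Replacing $\xi$ by $t^2\xi$ multiplies the right side by $|t|^{-\dim\OO_S}$, and $\hat\mu_\OO(\xi)$ by $|t|^{-\dim\OO}$. So $\Ngeo(\pi_S)$ contains an orbit of dimension at least $\dim\OO_S$. This orbit must be $\OO_S$. \qed

\section{Some remarks}\label{S:rmk}

\subsection{The coefficients}\label{SS:coef}
Suppose that $\Phi_\kappa$ is the root system of the Levi factor of a parabolic subgroup $P$. Comparing \eqref{E:F} with the induced character formula, we see that $[{\rm Stab}_W(\kappa):W_\kappa]\,\FF_{\kappa,1}$ is the germ of $\Ind_P^G\mathbf 1$. Its Fourier transform is the image of the Liouville measure of $T^*(G/P)$ under the moment map. So its coefficient at the rational orbit of $\xi\in\OO_\kappa(F)$ is the number of $G(F)$-conjugates of $P$ whose nilradical contains $\xi$.

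If no $n_\alpha$ is divisible by a bad prime for $\Phi$, then every $\Phi_\kappa$ is of this kind. For saturated covers with this property, Theorem \ref{T:germ} therefore gives all the $c_\OO(\Theta)$. This applies to all covers of ${\rm GL}_r$, and to odd-fold covers of ${\rm Sp}_{2r}$ and split ${\rm SO}_r$. We have not computed the individual coefficients of the other functions $\FF_{\kappa,\varrho}$, nor the constants $e_\tau(\varrho)$ with $\varrho\neq1$ for covers which are not saturated.

For the next two examples, take the three-fold cover of ${\rm Sp}(V)$, $\dim V=2r$, with $Q=1$ on short coroots. The $W$-orbits in $\KK=\mu_3^r$ correspond to the stabilizers $P_a$ of isotropic subspaces $V_a$ of dimension $a$, for $0\leqslant a\leqslant r$. So the germ of $\Theta$ is a positive combination of the germs of the $\Ind_{P_a}^G\mathbf 1$. A nilpotent $\xi$ of type $(2^r)$ is classified by the quadratic form $q_\xi(v)=\angb{\xi v}v$ on $V/\ker\xi$. If $\xi$ lies in the nilradical of $P_a$, then $q_\xi$ vanishes on $V_a^\perp$.

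\begin{eg}\label{Eg:Sp4}
Let $r=2$. Both $P_1$ and $P_2$ give the orbit $\OO_\nu=(2^2)$. For both, $\wt(\kappa)=|3|_F^{1/2}$, while $\dim\tau/|\KK|=|3|_F^{-1}$. An element $\xi$ of type $(2^2)$ lies in the nilradical of one conjugate of $P_2$, and of one conjugate of $P_1$ for each isotropic line of $q_\xi$. Thus the orbit $\OO$ of $\xi$ has
$$c_\OO(\Theta)=\begin{cases}3\,|3|_F^{-1/2}&\text{if $q_\xi$ is split,}\\ |3|_F^{-1/2}&\text{otherwise.}\end{cases}$$
The coefficient formula conjectured in \cite{GT} assigns one value to all these orbits, so it fails here even when $p\neq3$. Deviations from that formula are also reported in \cite{GW}.
\end{eg}

\begin{eg}\label{Eg:Sp8}
Let $r=4$, so that $\OO_\nu=(3^2\,2)$. Take $\xi$ of type $(2^4)$ with $q_\xi$ anisotropic. Its orbit occurs in \eqref{E:lce} because of $P_4$. For $a<4$, the union of the nilradicals of the conjugates of $P_a$ is closed. It does not contain $\xi$, since $V_a^\perp$ is too large to lie in $\ker\xi$. So the orbit of $\xi$ is maximal for the $p$-adic closure order, although it does not lie in $\OO_\nu$. That the two closure orders can give different wavefront sets was shown for linear groups by C.-C. Tsai \cite{Tsa}.
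\end{eg}

\subsection{The saturation $\tilde\nu$}\label{SS:sat}
The conjectures in \cite{GT} are phrased with a saturation $\tilde\nu$ of $\nu$. It can differ from $\nu$ only on a factor of type $C_r$, $r\geqslant1$, whose long roots have $n_\alpha=2m$; there $\tilde\nu=\rho/m$.

Suppose that $m$ is even, and put $q=\lfloor2r/m\rfloor$. Sorting the coordinates of $\nu$ and $\tilde\nu$ by their classes modulo $\Z$, one sees that $\Phi_{\tilde\nu}$ arises from $\Phi_\nu$ by replacing one factor $A_{q-1}$ by $D_{\lceil q/2\rceil}\times C_{\lfloor q/2\rfloor}$. This does not change the Macdonald representation \cite[(4.1)]{GT}, so $\nu$ and $\tilde\nu$ give the same orbit. If $m$ is odd, the cover is not persistent, and one has to use $\nu$. For example, for the even Weil representation $\nu$ gives the minimal orbit, whereas $\tilde\nu$ gives the zero orbit.

\begin{thebibliography}{KOW}
\bibitem[Art]{Art} J. Arthur, \emph{On elliptic tempered characters}, Acta Math. 171 (1993).
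\bibitem[Ass]{Ass} M. Assem, \emph{On stability and endoscopic transfer of unipotent orbital integrals on $p$-adic symplectic groups}, Mem. Amer. Math. Soc. 134 (1998).
\bibitem[BJ]{BJ} D. Ban and C. Jantzen, \emph{The Langlands quotient theorem for finite central extensions of $p$-adic groups}, Glas. Mat. 48 (2013).
\bibitem[BDK]{BDK} J. Bernstein, P. Deligne and D. Kazhdan, \emph{Trace Paley--Wiener theorem for reductive $p$-adic groups}, J. Analyse Math. 47 (1986).
\bibitem[Bou]{Bou} A. Bouaziz, \emph{Int\'egrales orbitales sur les alg\`ebres de Lie r\'eductives}, Invent. Math. 115 (1994).
\bibitem[BD]{BD} J.-L. Brylinski and P. Deligne, \emph{Central extensions of reductive groups by $K_2$}, Publ. Math. IH\'ES 94 (2001).
\bibitem[BFG]{BFG} D. Bump, S. Friedberg and D. Ginzburg, \emph{Small representations for odd orthogonal groups}, Int. Math. Res. Not. (2003).
\bibitem[Cai]{Cai} Y. Cai, \emph{Fourier coefficients for theta representations on covers of general linear groups}, arXiv:1602.06614.
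\bibitem[Cas]{Cas} W. Casselman, \emph{Characters and Jacquet modules}, Math. Ann. 230 (1977).
\bibitem[CHL]{CHL} R. Cluckers, T. Hales and F. Loeser, \emph{Transfer principle for the fundamental lemma}, in: On the stabilization of the trace formula, International Press, 2011.
\bibitem[DJ]{DJ} J. Dymara and T. Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. 150 (2002).
\bibitem[Fli]{Fli} Y. Flicker, \emph{Automorphic forms on covering groups of ${\rm GL}(2)$}, Invent. Math. 57 (1980).
\bibitem[FK]{FK} Y. Flicker and D. Kazhdan, \emph{Metaplectic correspondence}, Publ. Math. IH\'ES 64 (1986).
\bibitem[Gao]{Gao} F. Gao, \emph{Kazhdan--Lusztig representations and Whittaker space of some genuine representations}, Math. Ann. 376 (2020).
\bibitem[GLT]{GLT} F. Gao, B. Liu and W.-Y. Tsai, \emph{Quasi-admissible, raisable nilpotent orbits, and theta representations}, arXiv:2307.00573.
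\bibitem[GT]{GT} F. Gao and W.-Y. Tsai, \emph{On the wavefront sets associated with theta representations}, arXiv:2008.03630.
\bibitem[GW]{GW} F. Gao and R. Wang, \emph{Geometric wavefront sets of genuine Iwahori-spherical representations}, arXiv:2601.15670.
\bibitem[HL]{HL} X. He and G. Lusztig, \emph{A generalization of Steinberg's cross section}, J. Amer. Math. Soc. 25 (2012).
\bibitem[HK]{HK} R. Hotta and M. Kashiwara, \emph{The invariant holonomic system on a semisimple Lie algebra}, Invent. Math. 75 (1984).
\bibitem[KOW]{KOW} E. Karasiewicz, E. Okada and R. Wang, \emph{The stable wave front set of theta representations}, arXiv:2411.02073.
\bibitem[KP]{KP} D. Kazhdan and S. J. Patterson, \emph{Towards a generalized Shimura correspondence}, Adv. Math. 60 (1986).
\bibitem[Ko1]{Ko1} R. Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. 275 (1986).
\bibitem[Ko2]{Ko2} R. Kottwitz, \emph{Transfer factors for Lie algebras}, Represent. Theory 3 (1999).
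\bibitem[Lab]{Lab} J.-P. Labesse, \emph{Fonctions \'el\'ementaires et lemme fondamental pour le changement de base stable}, Duke Math. J. 61 (1990).
\bibitem[Les]{Les} S. Leslie, \emph{A generalized theta lifting, CAP representations, and Arthur parameters}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem[Li1]{Li1} W.-W. Li, \emph{Transfert d'int\'egrales orbitales pour le groupe m\'etaplectique}, Compos. Math. 147 (2011).
\bibitem[Li2]{Li2} W.-W. Li, \emph{La formule des traces pour les rev\^etements de groupes r\'eductifs connexes. II. Analyse harmonique locale}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).
\bibitem[Li3]{Li3} W.-W. Li, \emph{La formule des traces pour les rev\^etements de groupes r\'eductifs connexes. IV. Distributions invariantes}, Ann. Inst. Fourier 64 (2014).
\bibitem[Lus]{Lus} G. Lusztig, \emph{Unipotent classes and special Weyl group representations}, J. Algebra 321 (2009).
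\bibitem[LS]{LS} G. Lusztig and N. Spaltenstein, \emph{Induced unipotent classes}, J. London Math. Soc. 19 (1979).
\bibitem[MW1]{MW1} C. M\oe glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. 196 (1987).
\bibitem[MW2]{MW2} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.
\bibitem[Ng\^o]{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010).
\bibitem[Pat]{Pat} S. P. Patel, \emph{A theorem of M\oe glin and Waldspurger for covering groups}, arXiv:1403.4875.
\bibitem[Rod]{Rod} F. Rodier, \emph{D\'ecomposition de la s\'erie principale des groupes r\'eductifs $p$-adiques}, Lecture Notes in Math. 880, Springer, 1981.
\bibitem[Sav]{Sav} G. Savin, \emph{On unramified representations of covering groups}, J. Reine Angew. Math. 566 (2004).
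\bibitem[Ste]{Ste} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965).
\bibitem[Sus]{Sus} A. Suslin, \emph{Torsion in $K_2$ of fields}, K-Theory 1 (1987).
\bibitem[Tsa]{Tsa} C.-C. Tsai, \emph{On two definitions of wave-front sets for $p$-adic groups}, arXiv:2306.09536.
\bibitem[Wa1]{Wa1} J.-L. Waldspurger, \emph{Le lemme fondamental implique le transfert}, Compos. Math. 105 (1997).
\bibitem[Wa2]{Wa2} J.-L. Waldspurger, \emph{Int\'egrales orbitales nilpotentes et endoscopie pour les groupes classiques non ramifi\'es}, Ast\'erisque 269 (2001).
\end{thebibliography}

\end{document}
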